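# Excitation tomography of whispering gallery modes in axisymmetric microcavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a formula that converts the transmission spectra of a tapered fiber, translated along one line beside an axisymmetric microcavity, into the vector field of a whispering gallery mode outside the cylinder enclosing the cavity. The field is obtained with its phase and absolute magnitude, from intensity measurements only and without a model of the cavity. Within coupled-mode theory the formula is exact for any taper diameter and any phase mismatch. We bound its sensitivity to noise and show that the data also determine the azimuthal number. The theory is applied to microspheres and microtoroids.

---

Microspheres and microtoroids store light in whispering gallery modes (WGMs) of very high quality factor. Atoms, molecules and nanoparticles interact with these modes through their evanescent field. The quantity that governs the interaction is the vector field per unit stored energy at the position of the object. It is usually computed from an assumed shape and index of the resonator, after the mode has been identified by other means. It would be preferable to measure it, using the tapered fiber that already excites the mode.

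Several methods give part of this information. Fiber tips have imaged the polar lobes and the standing wave of microsphere modes [1], and mode numbers have been deduced from spectra and emission patterns [2]. In [3], a scanned taper gave the envelope of a photonic crystal mode. Lin *et al.* [4], whose work is our starting point, identified the polar order of WGMs by moving the taper along a meridian. They took the coupling to be proportional to the local field, as for a very thin taper. Their fit for a sphere needed a rescaling of about 1.4, which they ascribed to the taper diameter, and their toroid map was qualitative. Refs. [5–7] compute the coupling from a known mode, and Ref. [8] describes it by fitted local parameters when the mode is much wider than the taper.

Inverse methods exist for other probes. Removing the probe response in Fourier space is classical in antenna metrology [9]. In optics, Ref. [10] recovers all field components in this way, but it requires a phase-resolved two-dimensional scan with an aperture tip, and its authors caution that the tip perturbs cavities with $Q\gtrsim10^3$. Fast electrons measure an oscillating line integral of the field [11], and a Radon-type reconstruction from such integrals has recently been proposed [12]. We borrow ideas from these works, together with Cormack's separation of tomographic data into circular harmonics [13].

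In this paper, we show that a taper of any diameter measures such a line integral along its own axis, and that one scan of an axisymmetric cavity can be inverted in closed form. To our knowledge no such inversion has been given for a waveguide coupler. We first establish the general formula, then treat microspheres and microtoroids. The work is theoretical, and the numbers quoted are evaluations of the formulas.

The cavity is an isotropic dielectric in air, symmetric about the $z$ axis and contained in the cylinder $r\le a$. The field in its stem or substrate is neglected. The mode varies as $e^{im\phi-i\omega t}$ with $m\ge2$, and is normalized to unit stored energy. Its electric field $\mathbf E$ and magnetic field $\mathbf H$ (expressed in the units of $\mathbf E$) are generated by the polarization $\mathbf P$ of the dielectric:

$$
\mathbf E=(k^2+\nabla\nabla\cdot)\,\boldsymbol\Pi,\qquad \mathbf H=-ik\,\nabla\times\boldsymbol\Pi,\qquad \boldsymbol\Pi=\frac{1}{\varepsilon_0}\,\frac{e^{ik|\mathbf r|}}{4\pi|\mathbf r|}*\mathbf P ,
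\tag{1}
$$

with $k=\omega/c$. The taper is a cylinder of radius $b$ and index $n_S$, parallel to $y$, whose axis passes through $(x,z)=(X,Z)$. Only its $HE_{11}$ mode is launched and detected. This mode has propagation constant $\beta$ and decay constant $\gamma=(\beta^2-k^2)^{1/2}$.

We make the usual assumptions of coupled-mode theory [5]. The resonance is isolated and is not split by backscattering. Its losses enter only through its linewidth. The taper may shift and broaden the line, but it does not change the shape of $\mathbf P$, and nonresonant scattering is neglected. Overcoupling and parasitic losses are therefore allowed. Below, "exact" means exact under these assumptions.

Let $\mathbf D=\hat{\mathbf x}\,\partial_X+\hat{\mathbf z}\,\partial_Z$, and let $\Phi=K_0(\gamma\rho)\,e^{i\beta y}$, where $\rho$ is the distance to the taper axis. The two free-space solutions with $(E_y,H_y)=(\Phi,0)$ and $(0,\Phi)$ have electric fields

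$$
\mathbf e^{E}=\hat{\mathbf y}\,\Phi+\frac{i\beta}{\gamma^2}\,\mathbf D\Phi,\qquad 
\mathbf e^{H}=-\frac{ik}{\gamma^2}\,\hat{\mathbf y}\times\mathbf D\Phi .
\tag{2}
$$

The longitudinal fields of the $HE_{11}$ mode outside the taper are $K_1(\gamma\rho)$ times the sine or cosine of the angle around it [14]. Its two quasi-linear polarizations can therefore be written, for $\rho>b$, as

$$
\mathbf e^{(x)}=-iN(\partial_X\mathbf e^{E}-\sigma\,\partial_Z\mathbf e^{H}),\qquad 
\mathbf e^{(z)}=-iN(\partial_Z\mathbf e^{E}+\sigma\,\partial_X\mathbf e^{H}).
\tag{3}
$$

The real constant $N$ normalizes them to unit power. The boundary conditions at $\rho=b$ give

$$
\sigma=-\frac{\beta}{k}\;\frac{u^{-2}+v^{-2}}{J_1'(u)/uJ_1(u)+K_1'(v)/vK_1(v)},
$$

with $u=b\,(n_S^2k^2-\beta^2)^{1/2}$ and $v=\gamma b$. We only need the fact that $\sigma$ is finite and nonzero. By reciprocity [14], the WGM feeds these two modes with amplitudes

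$$
w_j(X,Z)=\frac{i\omega}{4}\int \mathbf P\cdot\mathbf e^{(j)*}\,d^3r,\qquad j=x,z .
\tag{4}
$$

They form a coupling vector $\mathbf w=w_x\hat{\mathbf x}+w_z\hat{\mathbf z}$, whose squared modulus $w^2$ is the energy decay rate into the $HE_{11}$ mode.

This vector can be measured without an interferometer. Complex conjugation combined with the reflection $y\to-y$ preserves $m$ and leaves the fields (3) unchanged. It also leaves $\mathbf P$ unchanged for a suitable global phase, since the mode is lossless and nondegenerate at fixed $m$. Both integrals in (4) are then real, and multiplying $\mathbf P$ by $i$ makes $\mathbf w$ real.

For a linear input polarization $\mathbf s$ at the waist (see [15] for its control), the resonance dip has relative depth [5]

$$
C=\frac{4\,(\mathbf s\cdot\mathbf w)^2(\Lambda-w^2)}{\Lambda^2},
$$

where $\Lambda$ is the measured full linewidth in angular frequency. Let $C_x$, $C_z$ and $C_d$ be the depths for $\mathbf s$ along $x$, along $z$ and along their bisector. Then

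$$
w^2=\frac\Lambda2\left(1\mp\sqrt{1-C_x-C_z}\right),\qquad 
w_x^2:w_z^2:2w_xw_z=C_x:C_z:(2C_d-C_x-C_z),
\tag{5}
$$

with the upper sign for undercoupling and the lower sign for overcoupling. This gives $\mathbf w$ up to a sign at each point of the scan. By (4), $\mathbf w$ is analytic in $Z$. If another analytic solution $\mathbf w'$ existed, $|\mathbf w'-\mathbf w|^2\,|\mathbf w'+\mathbf w|^2$ would vanish identically, and so would one of its factors. Only an irrelevant overall sign remains.

We can now state the main result. The taper is scanned along $Z$ at fixed $X>a+b$. A hat on a function denotes its Fourier transform along the scan, $\hat{\mathbf w}(p)=\int\mathbf w\,e^{-ipZ}dZ$. We set

$$
\Gamma=\sqrt{\gamma^2+p^2},\qquad \chi=\sqrt{k^2-p^2}\quad(\mathrm{Im}\,\chi\ge0),\qquad B=\frac{\pi\omega\varepsilon_0N}{2\gamma^2}.
$$

*The line integral* $\mathbf F(X,Z)=\int\mathbf E(X,y,Z)\,e^{-i\beta y}dy$ *of the WGM field along the taper axis is*

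$$
\mathbf F=\frac1{B\gamma^2}\left[\hat{\mathbf y}\,(\mathbf D\cdot\mathbf w)-\frac{ik}{\sigma}\,\mathbf w-\frac{i}{\gamma^2}\Big(\beta-\frac k\sigma\Big)\mathbf D(\mathbf D\cdot\mathbf w)\right],
\tag{6}
$$

*where* $\mathbf D$ *acts on* $\hat{\mathbf w}$ *as multiplication by* $-\Gamma\hat{\mathbf x}+ip\hat{\mathbf z}$, *so that one scan suffices. Write* $E_m=E_z$ *and* $E_{m\pm1}=E_x\pm iE_y$, *and likewise for* $\mathbf F$. *Then, for every* $r>a$ *and for* $\nu=m,\,m\pm1$,

$$
E_\nu(r,\phi,z)=\frac{e^{i\nu\phi}}{2\pi}\int T_\nu(p)\,\hat F_\nu(p)\,e^{ipz}\,dp,\qquad 
T_\nu=\frac i2\,\Gamma e^{\Gamma X}\Big(\frac{\chi}{\beta+\Gamma}\Big)^{\nu}H^{(1)}_\nu(\chi r).
\tag{7}
$$

The shape and index of the cavity appear nowhere in these formulas. The result is absolute, so $\sqrt{\hbar\omega}\,\mathbf E$ is the field of one stored photon. The magnetic field follows by taking the curl.

To prove (6), let $\mathcal E=F_y$, and let $\mathcal H$ be the same line integral of $H_y$. The line integral of the Green function in (1) is $\Phi^*/2\pi$. Hence

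$$
\mathcal E=\frac1{2\pi\varepsilon_0}\int(-\gamma^2P_y+i\beta\,\mathbf P\cdot\mathbf D)\,\Phi^*\,d^3r,\qquad
\mathcal H=\frac{-ik}{2\pi\varepsilon_0}\int\hat{\mathbf y}\cdot(\mathbf D\Phi^*\times\mathbf P)\,d^3r .
$$

Comparison with (2) shows that $\int\mathbf P\cdot\mathbf e^{E*}d^3r=-2\pi\varepsilon_0\,\mathcal E/\gamma^2$, and that $\mathbf e^H$ and $\mathcal H$ obey the same relation. Substituting (3) into (4) then gives

$$
\mathbf w=B\,(\mathbf D\mathcal E-\sigma\,\hat{\mathbf y}\times\mathbf D\mathcal H).
\tag{8}
$$

Thus the taper performs no averaging over its cross section. Its radius enters only through $\beta$, $\sigma$ and $N$.

Since $\mathbf D^2\Phi=\gamma^2\Phi$, we have

$$
(\mathbf D^2-\gamma^2)\,\mathbf w=0
\tag{9}
$$

wherever the axis misses the cavity, and the same holds for $\mathcal E$ and $\mathcal H$. These functions vanish at infinity, so for $X>a$ their transforms vary as $e^{-\Gamma X}$. This justifies the rule for $\mathbf D$.

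The divergence of (8) gives $\mathcal E=\mathbf D\cdot\mathbf w/B\gamma^2$. Maxwell's equations for a field varying as $e^{i\beta y}$ give the transverse part of $\mathbf F$ as $-i\gamma^{-2}(\beta\,\mathbf D\mathcal E-k\,\hat{\mathbf y}\times\mathbf D\mathcal H)$. Eliminating $\hat{\mathbf y}\times\mathbf D\mathcal H$ with (8) yields (6).

To prove (7), note that by (1) each $E_\nu$ is the outgoing solution of $(\nabla^2+k^2)E_\nu=-S_\nu$. The source $S_\nu$ is the corresponding component of $(k^2+\nabla\nabla\cdot)\mathbf P/\varepsilon_0$. It is a compactly supported distribution proportional to $e^{i\nu\phi}$. The function

$$
f_\nu(p)=\int\chi^{-\nu}J_\nu(\chi r)\,e^{-i\nu\phi-ipz}\,S_\nu\,d^3r
$$

is entire in $p$, because $\chi^{-\nu}J_\nu(\chi r)$ is entire in $\chi^2$. For $r>a$, Graf's addition theorem [16] gives

$$
\hat E_\nu=\frac i4\,\chi^\nu H_\nu^{(1)}(\chi r)\,e^{i\nu\phi}f_\nu(p).
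\tag{10}
$$

On the other hand, $\int K_0(\gamma\rho)\,e^{-ipZ}dZ=\pi e^{-ipz-\Gamma(X-x)}/\Gamma$ for $X>x$, so that

$$
\hat F_\nu=\frac{e^{-\Gamma X}}{2\Gamma}\int e^{\Gamma x-i\beta y-ipz}\,S_\nu\,d^3r .
$$

Since $(\beta+\Gamma)(\beta-\Gamma)=\chi^2$, the generating function of the Bessel functions reads

$$
e^{\Gamma x-i\beta y}=\sum_j J_j(\chi r)\Big(\frac{\beta+\Gamma}{\chi}\Big)^{j}e^{-ij\phi}.
$$

Only the term $j=\nu$ survives the integration, and

$$
\hat F_\nu=\frac{e^{-\Gamma X}}{2\Gamma}\,(\beta+\Gamma)^\nu f_\nu(p).
\tag{11}
$$

The factor multiplying $f_\nu$ never vanishes for real $p$, so no spatial frequency is lost. Eliminating $f_\nu$ between (10) and (11) proves (7).

We next consider an error of relative size $\epsilon$ on $\mathbf w$, all errors being measured in quadratic mean along the scan direction. The operator in (6) grows at most as $p^2$. The kernel $T_\nu$ is continuous, and the large-argument form of the Hankel function gives

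$$
|T_\nu|\sim\sqrt{|p|/2\pi r}\;e^{|p|(X-r)}\qquad(|p|\to\infty).
$$

For $r>X$ the total multiplier is bounded, and the error on the field is $O(\epsilon)$.

For $a<r\le X$ we restrict (7) to $|p|\le p_c$, with $p_c>k$. The noise then contributes $O(\epsilon\,p_c^{5/2}e^{p_c(X-r)})$. In the discarded range, (10) depends on $r$ through $K_\nu(|\chi|r)$, with $|\chi|\ge p_c-k$. Since $e^tK_\nu(t)$ decreases, the discarded part is at most $e^{-(p_c-k)(r-a)}$ times the norm of the field at $r=a$. Choosing $p_c=|\ln\epsilon|/(X-a)$ gives

$$
\|\delta\mathbf E\|=O\!\left(\epsilon^{\,\theta}\,|\ln\epsilon|^{5/2}\right),\qquad \theta=\frac{r-a}{X-a}.
\tag{12}
$$

This bound gives no rate at $r=a$ itself, but the amplification is modest at the scale of a WGM lobe. For $\beta X\simeq\nu$ and $|X-r|\ll X$, Debye's expansion [16] gives the estimate $|T_\nu|\simeq(\Gamma/2\pi X)^{1/2}e^{\Gamma(X-r)}$. With $\gamma=7.5\ \mu\mathrm m^{-1}$ and $X-r=0.8\ \mu$m, it grows by less than a factor of 4 between $p=0$ and $p=5\ \mu\mathrm m^{-1}$.

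The parameters of the inversion can be obtained from the taper data. Two scans at different $X$ give $\gamma$ through the law $\hat{\mathbf w}\propto e^{-\Gamma X}$. The fiber dispersion relation then gives $b$, $\sigma$ and $N$. The distance $X$ is half the separation between equivalent taper positions on opposite sides of the cavity.

In fact, *once the taper is known, one noiseless scan determines both* $m$ *and* $X$. Suppose that two cavities, with parameters $(m,X)$ and $(m',X')$, give the same nonzero $\mathbf w$. By (6) they give the same $\hat{\mathbf F}$. Applying (11) to a nonzero component shows that

$$
(\beta+\Gamma)^{m-m'}e^{-\Gamma(X-X')}
$$

is a ratio of entire functions of $p$. It is therefore unchanged by continuation around $p=i\gamma$, which reverses $\Gamma$, so it is even in $\Gamma$. If $m\ne m'$, it has a zero or a pole at $\Gamma=-\beta$ and none at $\Gamma=\beta$, which is impossible. Hence $m=m'$, and evenness then forces $X=X'$.

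This argument proves uniqueness but not stability. An explicit formula follows from scans with two taper radii, labeled 1 and 2, because $f_\nu$ does not depend on the taper. At any $p$ where $\hat F_z\neq0$, Eq. (11) gives

$$
m=\ln\left|\frac{\Gamma_1e^{\Gamma_1X_1}\hat F_z^{(1)}}{\Gamma_2e^{\Gamma_2X_2}\hat F_z^{(2)}}\right|\Bigg/\ln\frac{\beta_1+\Gamma_1}{\beta_2+\Gamma_2}.
\tag{13}
$$

For effective indices 1.40 and 1.30 and small $p$, the denominator is 0.11. Finding the exact integer then requires the ratio in the numerator to within 5%, and hence distances to a few nanometers at $\lambda=775$ nm, which is demanding. The tolerance is about nine times wider if one only wants to separate the first two radial orders of a silica sphere of radius $28\ \mu$m, whose angular numbers differ by about 9 at a given frequency [17].

For a microsphere of radius $a$, Eq. (8) gives the excitation profile explicitly. Let $\ell$ be the angular number and $q=\ell-m$ the polar order. Outside the sphere, the electric field of a TE mode is proportional to $\mathbf r\times\nabla[h_\ell(k|\mathbf r|)\,Y_\ell^m]$. By Hobson's theorem [18], $h_\ell Y_\ell^m$ is proportional to $\mathcal Y(\nabla)\,e^{ik|\mathbf r|}/|\mathbf r|$, where $\mathcal Y=|\mathbf r|^\ell Y_\ell^m$. The same is true for each component of the field, with $\mathcal Y$ replaced by $\mathbf r\times\nabla\mathcal Y$.

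Our two transforms replace $\nabla$ by $i\mathbf Q$, where $\mathbf Q=(i\Gamma,\beta,p)$ satisfies $\mathbf Q^2=k^2$. On this complex sphere,

$$
\mathcal Y(\mathbf Q)\propto(Q_y-iQ_x)^m\,g(Q_z),\qquad g(p)=C_q^{(m+1/2)}(p/k),
$$

where $C_q^{(m+1/2)}$ is a Gegenbauer polynomial. Thus $\hat{\mathbf F}\propto\Gamma^{-1}e^{-\Gamma X}\,\mathbf Q\times\nabla_{\mathbf Q}\mathcal Y$, and its magnetic counterpart is $\mathbf Q\times\hat{\mathbf F}/k$. Their $y$ components are $(\hat{\mathcal E},\hat{\mathcal H})\propto\Gamma^{-1}e^{-\Gamma X}(\beta+\Gamma)^m(-iU,V)$, with

$$
U=\frac{mp\,g}{\beta+\Gamma}+\Gamma g',\qquad 
V=\frac mk\Big(\beta-\frac{k^2}{\beta+\Gamma}\Big)g+\frac\beta k\,p\,g' .
$$

For a TM mode, duality replaces $(-iU,V)$ by $(V,iU)$. Equation (8) then gives the exact profiles

$$
(\hat w_x,\hat w_z)\propto\frac{(\beta+\Gamma)^me^{-\Gamma X}}{\Gamma}\times
\begin{cases}
\big(i(\Gamma U-\sigma pV),\ \ pU-\sigma\Gamma V\big)&\text{TE},\\[3pt]
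\big(\sigma pU-\Gamma V,\ \ i(pV-\sigma\Gamma U)\big)&\text{TM}.
\end{cases}
\tag{14}
$$

Now let $m$ become large, with $q$, $\beta/k$ and $kX/m$ fixed, and define

$$
L^2=\frac1\gamma\Big(X-\frac m{\beta+\gamma}\Big),\qquad W^2=L^2\Big(2-\frac{k^2L^2}m\Big).
\tag{15}
$$

We assume both to be positive, as they are near phase matching. The exponent $m\ln(\beta+\Gamma)-\Gamma X$ is concave in $\Gamma$, with slope $-\gamma L^2$ at $\Gamma=\gamma$. Its only maximum is therefore at $p=0$, and Laplace's method restricts $p$ to values of order $k/\sqrt m$.

In this range the exponential factor is proportional to $e^{-L^2p^2/2}$, and $g$ is proportional to the Hermite polynomial $H_q(\sqrt m\,p/k)$, with corrections of order $1/m$. The term $\Gamma V$ dominates (14). The other polarization component is smaller by a factor of order $m^{-1/2}$. The Fourier integral follows from the generating function of the $H_q$, through

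$$
\int e^{2\alpha pt-t^2}\,e^{-L^2p^2/2+ipZ}\,dp\ \propto\ e^{-Z^2/2L^2}\,e^{2\tau Z/W-\tau^2},
$$

where $\alpha=\sqrt m/k$ and $\tau=i\alpha Wt/L^2$. We obtain, for both TE and TM modes,

$$
w^2(Z)\propto H_q^2(Z/W)\;e^{-Z^2/L^2},
\tag{16}
$$

up to corrections of order $1/m$ relative to the peak. The thin-taper law of [4] has the same form, with $W_0=a/\sqrt\ell$ and $L_0^{-2}=\ell/a^2+\kappa/a$, where $\kappa=k(n_S^2-1)^{1/2}$. Equations (15) extend it to thick and mismatched tapers.

They also limit how much a taper can widen the pattern. Put $\beta=k\cosh t$. Then $k^2L^2=(kX-me^{-t})/\sinh t$, whose derivative with respect to $t$ is $(m-\beta X)/\sinh^2t$. For $m>kX$, the width $L$ is thus largest at phase matching, $\beta X=m$. Its square is then less than $m/k^2$, and in that range $W$ increases with $L$. For every taper, therefore,

$$
W\le\frac X{\sqrt m},\qquad L\le\frac{X}{\big(m+\sqrt{m^2-k^2X^2}\big)^{1/2}},
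\tag{17}
$$

with equality at phase matching.

The sphere of [4] has $a=28\ \mu$m at $\lambda=775$ nm, so that $m\simeq\ell\simeq318$ for the lowest radial order [17]. If the taper axis lies within $3\ \mu$m of the surface, Eq. (17) gives $W/W_0\lesssim1.11$ and $L/L_0\lesssim1.15$. A finite diameter does widen the pattern, as argued in [4]. However, to stretch the node positions by 1.4 the axis would have to lie at least $11\ \mu$m from the sphere. Within coupled-mode theory, a micrometer-sized taper cannot explain the reported factor. We have not identified its actual origin.

For a microtoroid no analogue of (14) is needed, since (6) and (7) apply unchanged, with $a$ the outer radius. The signal of a straight scan falls quickly away from the equator, and for this reason Ref. [4] used a half circle around the rim. Such a path can also be inverted. Extend the half circle by two vertical half-lines, one from each end. On the side of this path away from the cavity, each component of $\mathbf w$ satisfies (9) and vanishes at infinity.

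A solution of (9) can have neither a positive maximum nor a negative minimum inside that region. The values measured on the path therefore determine $\mathbf w$ on any vertical line in the region, and the pointwise error on that line does not exceed the largest error on the path. Equations (6) and (7) are then applied on this line. Since $\mathbf w$ decays exponentially, the half-lines can be cut short, the omitted values counting as part of the error. The path must be known, but it need not be centered or keep a constant gap. The left–right asymmetry noted in [4] is thus no obstacle to a quantitative map.

To conclude, we have shown that excitation mapping, used until now to count lobes and fit profiles, determines the absolute vector field and the azimuthal number of a WGM. It needs only linewidths and dip depths for three input polarizations along one scan, and it holds for any taper diameter and any axisymmetric shape. The reconstruction covers the region $r>a$; it does not give the field inside the dielectric or directly above the rim of a toroid. Its experimental test remains to be done, and the sphere profiles (14)–(16) provide a direct way to make it.
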